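# The π-calculus is compositionally encodable in finitary CCS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We translate the full π-calculus, with unguarded choice, matching, replication and recursion, into CCS with finite sums, finitely many guarded equations and no relabelling. The translation is compositional, commutes with all substitutions, and is valid up to branching barbed bisimilarity. When source recursion is guarded, it also preserves divergence and satisfies all five of Gorla's criteria. One consequence is that matching can be encoded in the match-free π-calculus under those criteria, contrary to a published theorem. We also prove van Glabbeek's conjecture that infinite sums can be removed from his strongly valid translation.

## 1. Introduction

Does passing channel names add expressive power to CCS? The usual answer is yes. The best previous results are the following.

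* Van Glabbeek [8] proved that no compositional translation from π into CCS is valid up to *strong* reduction bisimilarity. He also showed that the translation proposed in [2] is incorrect.
* In the same paper he gave a compositional translation, valid up to strong barbed bisimilarity, into an extension CCS$_\gamma$. It uses ACP-style communication, infinite sums, infinite relabellings and, for general matching, a triggering operator. He conjectured that infinite sums and infinite sets of equations can be avoided by extending the target further.
* Palamidessi [15] excluded uniform encodings of π into CCS that preserve a reasonable semantics. Uniform encodings map $P|Q$ to the parallel composition of the translations.
* Gorla [9] proposed five criteria for encodings and separated π from CCS. His proof needs hypotheses beyond the criteria, such as a homomorphic translation of $|$ or a reduction-sensitive equivalence. Peters, Yonova-Karbe and Nestmann [17] state that the five criteria alone exclude an encoding of matching, even into the match-free π-calculus.
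* Non-compositional simulations exist in CSP [18] and in orbit-finite reactive Turing machines [10].

We show that once internal steps are not counted, π has a compositional encoding into a finitary fragment of CCS itself.

Turing completeness does not give this. There are four obstacles.

1. No outermost context is available to hold an interpreter. Each translated subterm must also work alone.
2. A context cannot read a subterm without activating it, and an activated subterm may diverge or report success.
3. A translation that commutes with substitutions cannot code names as numbers. A handshake can confirm that two names are equal, but nothing can confirm that they differ.
4. Arbitrarily many alternatives must be offered at once, without partial commitment or busy waiting.

Our translation gives every operator its own interpreter. A subterm is activated only when it is entitled to run, and it can hand its knowledge to its parent. Equalities between names are discovered by handshakes and recorded. The interpreter's decisions are monotone in these equalities, so partial knowledge is safe.

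## 2. Definitions and results

**The π-calculus** has the syntax
$$P::=0\mid\surd\mid\tau.P\mid\bar xy.P\mid x(y).P\mid[x{=}y]P\mid P+P\mid P|P\mid(\nu y)P\mid\;!P\mid A\langle\tilde y\rangle ,$$
with finitely many equations $A(\tilde x)=P$, where $\mathrm{fn}(P)\subseteq\tilde x$. Recursion is *guarded* if there is no cycle of identifiers each occurring outside all action prefixes in the body of the previous one.

We write $\to$ for the τ-transitions of the standard semantics [13, 19], and $\Rightarrow$ for its reflexive transitive closure. A process has the *barb* $x$ or $\bar x$ if it can input or output on $x$. The success constant $\surd$ gives a barb $\surd$, as a prefix would that can neither be restricted nor synchronise. We write $P{\downarrow_b}$ if $P$ has barb $b$.

**Finitary CCS** has $0$, $\surd$, prefixes $a,\bar a,\tau$, binary $+$ and $|$, restriction $(\nu a)$, and finitely many guarded equations. It has no relabelling, matching or value passing. To translate replication, and only for that, we use Milner's recursion construct **fix** [11].

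We write identifiers with channel parameters, as in [12]. This is only a convenience (cf. [5]). Make each instance a separate constant, and choose the bound channels of its body as the first ones not among its parameters. Each term then reaches finitely many constants, and its behaviour is unchanged.

**Equivalence.** Let $B$ be a set of barbs. A symmetric relation $\mathcal R$ is a *branching barbed bisimulation* if $P\,\mathcal R\,Q$ implies:

* if $P\to P'$, then either $P'\,\mathcal R\,Q$, or $Q\Rightarrow Q''\to Q'$ with $P\,\mathcal R\,Q''$ and $P'\,\mathcal R\,Q'$;
* if $P{\downarrow_b}$ with $b\in B$, then $Q\Rightarrow Q'$ with $P\,\mathcal R\,Q'$ and $Q'{\downarrow_b}$.

It is *divergence-preserving* if, in addition, whenever $P=P_0\to P_1\to\cdots$ with all $P_k\,\mathcal R\,Q$, we have $Q\to^+Q'$ with $P_k\,\mathcal R\,Q'$ for some $k$. We write $\approx_B$ and $\approx^\Delta_B$ for the two bisimilarities. Both imply weak barbed bisimilarity.

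Each name $x$ is represented by two channels, $x$ and $\hat x$. A substitution $\sigma$ induces a substitution $\sigma'$ acting on both.

> **Theorem A.** There is a computable translation $T$ from the π-calculus into finitary CCS with these properties.
>
> (a) For each operator $op$ there is a context $C_{op}$, containing each hole once, such that $T(op(P_1,\dots,P_k))=C_{op}[T(P_1),\dots,T(P_k)]$.
>
> (b) $T(P\sigma)=T(P)\sigma'$, up to α-conversion, for every substitution $\sigma$.
>
> (c) $T(P)\approx_{\{\surd\}}P$. If source recursion is guarded, then $T(P)\approx^\Delta_{\{\surd\}}P$, and $T(P)$ diverges only if $P$ does.

Properties (a) and (c) are validity in van Glabbeek's sense [7, 8]. Gorla's criteria [9], relative to an equivalence $\asymp$ on the target, are:

1. compositionality, where contexts may depend on the free names of the arguments;
2. name invariance, a weakening of (b);
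3. operational correspondence: $P\Rightarrow P'$ implies $T(P)\Rightarrow\asymp T(P')$, and $T(P)\Rightarrow U$ implies $U\Rightarrow\asymp T(P')$ for some $P'$ with $P\Rightarrow P'$;
4. $T(P)$ diverges only if $P$ does;
5. $T(P)$ can reach success iff $P$ can.

Take $\asymp$ to be weak barbed bisimilarity for $\surd$. This is a success-respecting reduction bisimulation, as required in [17].

> **Corollary 1.** For guarded recursion, $T$ satisfies all five criteria.
>
> **Corollary 2.** The π-calculus with matching and replication has an encoding into its match-free fragment that satisfies all five criteria.

The barbs used in [8] are the channel barbs $x,\bar x$. These can be preserved too. As in [8], auxiliary channels generate no barbs.

> **Theorem B.** Let $B$ contain $\surd$ and all barbs $x,\bar x$. There are translations $T'$ and $T''$ into finitary CCS such that:
>
> (i) $T'$ satisfies (a) and (b), and $T'(P)\approx_BP$.
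>
> (ii) $T''$ is compositional in Gorla's sense, and $T''(P)\approx^\Delta_BP$ for guarded recursion.

By (i), the impossibility theorem of [8] fails as soon as strong bisimilarity is relaxed to branching bisimilarity. Our last result concerns the strong setting and confirms the conjecture of [8].

> **Theorem C.** The π-calculus with implicit matching of [8], over countably many names, has a compositional translation into aprACP$^\tau_R$ that is valid up to strong barbed bisimilarity. It uses only finite sums, and two more equations than the source, one of them unguarded.

## 3. The π-calculus without substitution

We first describe reductions by marking a fixed syntax tree and recording equations between names. Using equations for substitutions is in the spirit of explicit fusions [4].

### Trees and histories

Unfold a process $P$ into a possibly infinite tree. The children of $!Q$ are $Q$, $Q$ and $!Q$. The only child of a call is its instantiated body. The children of any other operator are its arguments. Choose all bound names distinct from each other and from $\mathrm{fn}(P)$.

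Nodes are identified with addresses $v\in\{1,2,3\}^*$, and $P_v$ is the process at $v$. The *kind* of a node is its operator with names and identifiers erased. There are eleven kinds.

A node $v$ with operator $\bar xy$, $x(y)$ or $[x{=}y]$ has two *ports*, $(v,1)$ and $(v,2)$. Their names are $n(v,1)=x$ and $n(v,2)=y$.

A *step* is a τ-node, or a pair $(v,w)$ of an output node and an input node. A *history* $H$ is a finite sequence of steps. A node is *fired* if it occurs in $H$, and *touched* if it or a descendant is fired. Let $\sim_H$ be the least equivalence on names with $n(v,2)\sim_H n(w,2)$ for all $(v,w)$ in $H$.

The edge from $v$ to its child $vi$ is *blocked* in exactly these cases:

* (B1) $v$ is an unfired prefix;
* (B2) $v$ is a match and $n(v,1)\not\sim_H n(v,2)$;
* (B3) $v$ is a sum whose other child is touched;
* (B4) $v$ is a replication, $i=3$, and neither $v1$ nor $v2$ is touched.

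A node is *live* if no edge on its path from the root is blocked. A τ-step is *enabled* if its node is live and unfired. A step $(v,w)$ is enabled if both nodes are live and unfired, $n(v,1)\sim_H n(w,1)$, and their lowest common ancestor is not a sum. A history is *legal* if each step is enabled after its predecessors.

**Lemma 1.** There are processes $[H]$, for legal $H$, with $[\varepsilon]=P$, such that:

1. up to structural congruence $\equiv$, the reducts of $[H]$ are exactly the $[Hs]$ with $s$ enabled;
2. $[H]{\downarrow_\surd}$ iff some $\surd$-node is live;
3. $[H]{\downarrow_x}$ iff $x\in\mathrm{fn}(P)$ and $n(v,1)\sim_Hx$ for some live unfired input $v$; likewise for $\bar x$ and outputs.

*Proof.* Two facts follow by induction on $H$.

First, at most one child of a sum is touched, and every touched node is live. Indeed, (B3) and the condition on common ancestors prevent both children from being touched. The other three conditions never block an edge that was unblocked.

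Second, each class of $\sim_H$ contains exactly one name that is not bound by a fired input. Before $(v,w)$ fires, $n(w,2)$ forms a singleton class, because it occurs only at or below $w$, where nothing has fired. Firing adds it to the class of $n(v,2)$.

Let $\theta_H$ map each name to this representative of its class. Then $x\sim_Hy$ iff $x\theta_H=y\theta_H$. Firing $(v,w)$ extends $\theta_H$ by substituting $n(v,2)\theta_H$ for $n(w,2)$.

Call a live untouched node a *thread* if it is the root or has a touched parent. Let $Z$ be the set of names bound at touched restriction nodes, and put
$$[H]=(\nu Z)\prod_{t\text{ a thread}}P_t\theta_H .$$
Every live unfired prefix and every live $\surd$-node lies at or below exactly one thread.

Below a thread, the unblocked edges are those of sums, parallel compositions, restrictions and calls, those of matches true under $\theta_H$, and the first two edges of replications. These are exactly the ways in which the operational rules pass from a conclusion to a premise. The rules for $!Q$ have at most two premises, each about $Q$.

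A derivation of a τ-transition has either one leaf, a τ-prefix, or two leaves, an output and an input, joined at a parallel composition or replication. Since all binders are distinct, the side conditions on names require only that the two subjects agree under $\theta_H$. So every such derivation gives an enabled step, and conversely.

Along its branches, the derivation removes matches and calls and discards the other summands. It keeps the other parallel components, and keeps or extrudes the restrictions. At the leaves it replaces the prefixes by their continuations and performs the substitution above. Move these restrictions to the top, and account for unused copies by $!Q\equiv Q\,|\,!Q$. The result is $[Hs]$, which proves 1.

The same inspection of derivations with one visible leaf proves 2 and 3. A subject $n(v,1)\theta_H$ escapes all restrictions precisely when it belongs to $\mathrm{fn}(P)$. ∎

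### Logs

A *log* $L=(K,E,G)$ consists of:

* a finite, nonempty, prefix-closed set $K$ of addresses, each labelled with a kind;
* an equivalence $E$ on the ports of $K$;
* a sequence $G$ of steps within $K$.

A log contains no names and can be coded as a number.

Let $\sim_L$ be the least equivalence on ports that contains $E$ and relates $(v,2)$ to $(w,2)$ for every $(v,w)$ in $G$. Define *$L$-live* for nodes of $K$ and their children, and *$L$-enabled* for steps within $K$, by the earlier clauses. Use $G$ in place of $H$, and $p\sim_Lp'$ in place of $n(p)\sim_Hn(p')$. Call $L$ *successful* if $K$ contains an $L$-live $\surd$-node. All these notions are computable from $L$.

A log held at a node $r$ uses addresses relative to $r$; we leave this shift implicit. It is *sound* for $H$ if:

* $r$ is live and the recorded kinds are correct;
* $E$ relates only ports with equal names;
* $G$ consists of exactly the steps of $H$ that involve a node at or below $r$.

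It is *complete* if, moreover, $r$ is the root and $E$ relates all ports of $K$ with equal names.

**Lemma 2.** If $L$ is sound, then $p\sim_Lp'$ implies $n(p)\sim_Hn(p')$, $L$-live nodes are live, and $L$-enabled steps are enabled. If $L$ is complete, the converses hold wherever the $L$-notions are defined.

*Proof.* The first claim holds for the generators of $\sim_L$. At and below $r$, the words "fired" and "touched" mean the same for $G$ and $H$. Hence an edge unblocked according to $L$ is unblocked. As $r$ is live, the other two claims follow.

Suppose $L$ is complete, so $G=H$. Every link in a chain witnessing $n(p)\sim_Hn(p')$ comes from two ports of a step in $G$. Consecutive links meet in ports with equal names, and $E$ relates these. The same holds at the two ends of the chain. Thus $p\sim_Lp'$, and the two sets of definitions coincide. ∎

## 4. The translation

We reserve finitely many channels, distinct from all $x$ and $\hat x$:

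* the *global* channels $alarm$, $tick$, $end$, which are never restricted;
* the *interface* channels $d,u,q$;
* the *local* channels $\tilde\ell$, comprising all other reserved channels below.

Reserved channels are implicit parameters of identifiers and recursion variables. Thus, as in [11], an enclosing restriction binds them.

### Components

**Registers.** We modify the usual CCS counter (see [3]). For $m\in\{0,1\}$:
$$\begin{aligned}
R&=zero.R+inc.(\nu a)(Top_0\langle a\rangle\mid a.R)\\
Top_m(a)&=dec_m.\bar a.0+inc.(\nu b)(Top_0\langle b\rangle\mid Low_m\langle a,b\rangle)+pick.Top_1\langle a\rangle\\
Low_m(a,b)&=b.Top_m\langle a\rangle+pick.Low_1\langle a,b\rangle .
\end{aligned}$$
The $pick$ summands are present only for $m=0$. An empty register is $R$. A register holding bits $m_1\dots m_k$ is, up to $\equiv$,
$$(\nu a_1\dots a_k)\bigl(a_1.R\mid Low_{m_1}\langle a_1,a_2\rangle\mid\dots\mid Top_{m_k}\langle a_k\rangle\bigr).$$

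The action $inc$ pushes a 0, and $zero$ is available only when the register is empty. The action $dec_m$ pops the top bit $m$, after which one internal handshake restores the displayed form. The action $pick$ turns *any one* 0 into a 1 in a single transition. This supplies unbounded branching without divergence, which a sequential machine lacks [1].

Each node has a fixed number of registers, each with its own channels. One is the *menu*. The others are ordinary counters, on which $pick$ is never used.

**Ports.** For $j=1,2$:
$$\begin{aligned}
\mathit{Off}_j(c)&=arm_j.On_j\langle c\rangle\\
On_j(c)&=c.Hit_j\langle c\rangle+\bar c.Hit_j\langle c\rangle+no_j.\mathit{Off}_j\langle c\rangle\\
Hit_j(c)&=\overline{alarm}.yes_j.\mathit{Off}_j\langle c\rangle+yes_j.\mathit{Off}_j\langle c\rangle .
\end{aligned}$$

**Slots.** For $i=1,2,3$:
$$Link_i=d_i.\bar d.Link_i+u.\bar u_i.Link_i,\qquad S_i[F]=go_i.(\nu d,u,q)(F\mid q.0\mid Link_i).$$

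**Nodes.** For a kind $\kappa$, put $N_\kappa[F]=(\nu\tilde\ell)(Ctl_\kappa\mid\text{registers}\mid F)$. The controller $Ctl_\kappa$ is defined below.

### The clauses

$$\begin{aligned}
T(0)&=N_0[0]\qquad\qquad T(\surd)=N_\surd[0]\\
T(\tau.P)&=N_\tau[S_1[T(P)]]\\
T(\bar xy.P)&=N_{out}[\mathit{Off}_1\langle\hat x\rangle\mid \mathit{Off}_2\langle\hat y\rangle\mid S_1[T(P)]]\\
T(x(y).P)&=N_{in}[\mathit{Off}_1\langle\hat x\rangle\mid(\nu y,\hat y)(\mathit{Off}_2\langle\hat y\rangle\mid S_1[T(P)])]\\
T([x{=}y]P)&=N_=[\mathit{Off}_1\langle\hat x\rangle\mid \mathit{Off}_2\langle\hat y\rangle\mid S_1[T(P)]]\\
T((\nu y)P)&=N_\nu[(\nu y,\hat y)S_1[T(P)]]\\
T(P+Q)&=N_+[S_1[T(P)]\mid S_2[T(Q)]]\\
T(P|Q)&=N_{par}[S_1[T(P)]\mid S_2[T(Q)]]\\
T(!P)&=\mathbf{fix}_X\{X=N_![S_1[Y]\mid S_2[Y]\mid S_3[X]],\ \ Y=T(P)\}\\
T(A\langle\tilde y\rangle)&=N_{call}[S_1[A'\langle\tilde y,\hat{\tilde y}\rangle]].
\end{aligned}$$

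Here $A'(\tilde x,\hat{\tilde x})=T(P)$ whenever $A(\tilde x)=P$.

### The controller

A finite program over finitely many counters can compute any computable function [14]. Such a program, with added communication instructions, is a finite system of guarded CCS equations, one per instruction. For example, test-and-decrement is $C=\overline{zero}.C'+\overline{dec_0}.C''$. It therefore suffices to give the program. All its computations on data are deterministic and terminating.

**Messages.** To send the number $m$, a controller signals $\bar d_i$ to child $i$, or $\bar u$ to its parent. It then performs $\overline{tick}$ $m$ times, followed by $\overline{end}$. The receiver waits for the forwarded signal, on $d$ or $u_i$ respectively, and only then accepts $tick$ and $end$.

**Commands.** A controller can perform three local commands.

* *arm $j$*: perform $\overline{arm_j}$.
* *poll $j$*: offer $\overline{yes_j}$ and $\overline{no_j}$, and return which one occurred.
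* *open $i$*: perform $\overline{go_i}$, and return the next message from child $i$.

To execute a command at address $\varepsilon$, the controller performs it locally. To execute it at $iv$, it sends $v$ and the command to child $i$ and returns the reply. Requests are also routed along the syntax tree in [16].

**Servants.** A servant repeatedly receives an address and a command from its parent, executes the command there, and sends back the result.

**Leaders.** Every controller starts as a leader. Its log $L=(K,E,G)$ initially contains just its own node, with $E$ the identity and $G$ empty.

The *tasks* of $L$ are the $L$-enabled steps and the $L$-live addresses outside $K$. There are finitely many. The leader repeats the following round.

1. Choose a set $S$ containing one port of each $E$-class, and arm these ports. List the tasks, and push one 0 per task onto the menu.
2. Enter the *idle state* $\overline{pick}.C_1+alarm.C_2+\bar q.C_3$, with an extra summand $\surd$ if $L$ is successful. The continuations remember the branch taken and go to line 3.
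3. Poll $S$, and let $W$ be the set of ports that answer yes. Empty the menu, noting the position of the 1 if there is one.
4. Act on the branch taken.
   * **A step $s$ was picked.** Append $s$ to $G$.
   * **An address $vi$ was picked.** Execute *open $i$* at $v$. The result is a log. Prefix its addresses by $vi$, add its nodes and equivalence to $K$ and $E$, and append its steps to $G$.
   * **Alarm.** While $|W|>2$: delete one element of $W$, arm the remaining ports, wait for $alarm$, poll them, and let $W$ be those that answer yes. Finally merge the $E$-classes of the two ports in $W$.
   * **Handshake on $q$.** Send $L$ to the parent and become a servant for ever. We say that the leader *yields*.

The program depends only on $\kappa$, so the target is finitary CCS. Property (a) is visible in the clauses. Source names occur in them only as parameters and binders, so (b) follows by structural induction.

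## 5. Correctness

Fix $P$. After unfolding and α-conversion, each node of its tree corresponds to one copy of $N_\kappa$ in $T(P)$. Each port $p$ corresponds to a port process on the channel $\widehat{n(p)}$. Two distinct ports in state $On$ can therefore synchronise iff their names are equal.

A node is *opened* if it is the root or its $go$ prefix has been consumed.

A *commit* is a $pick$ handshake that marks the menu cell of a step. The *history* of a run of $T(P)$ is the sequence of committed steps, with absolute addresses.

**Lemma 3.** In every run, the opened nodes that have not yielded form a chain $\varepsilon=r_0,r_1,\dots,r_m$, each a proper descendant of the previous one. Write $(K_j,E_j,G_j)$ for the log of $r_j$. Whenever $r_m$ starts a round:

1. All ports are off. Each $r_j$ with $j<m$ awaits the result of the command that opened $r_{j+1}$. The servants on those command paths await replies, and all other servants await commands.
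2. $K_j$ consists of the opened nodes at or below $r_j$, excluding those at or below $r_{j+1}$ if $j<m$. Its kinds are correct, and $E_j$ relates only ports with equal names.
3. The history is $H=G_0G_1\cdots G_m$. It is legal, and $r_m$ is live.

In particular, the log of $r_m$ is sound. Moreover, the system cannot deadlock unless a leader is idle, and every infinite run leaves an idle state infinitely often.

*Proof.* Statements 1–3 hold initially. Assume them at the start of a round. The log of $r_m$ is sound, because $G_j$ involves no node at or below $r_m$ when $j<m$.

*Commands.* Every node of $K_m$ other than $r_m$ is a servant awaiting a command. A controller that has sent a message or performed $\overline{go_i}$ next waits for a signal from a link. Control therefore passes from one controller to another. During a transfer, only the sender and the intended receiver use $tick$ and $end$. So commands and replies reach their destinations unchanged.

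Only ports that are off get armed, and only armed ports get polled. Neither command can block.

*Tests.* Consider any phase in which a set of ports is armed and then polled. No other port is on. Each armed port synchronises at most once on its name, with another armed port of the same name. It answers yes iff it has done so. Hence:

> (∗) The ports answering yes form a disjoint union of pairs with equal names. This union is nonempty if an alarm was received. Afterwards all ports are off.

If two armed ports have equal names and no alarm has been received in this phase, then an alarm can be obtained. Either some port is already in state $Hit$, or those two ports can synchronise.

*The four branches.*

* A picked step is enabled, by Lemma 2, so the extended history is legal. The step lies at or below $r_m$, so it blocks no edge above $r_m$.
* A picked address is live, by Lemma 2, and nothing at or below it has been opened. It becomes $r_{m+1}$ and starts a round with its one-node log.
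* After an alarm, $|W|$ is even and positive, by (∗). If $|W|>2$, deleting one element leaves an equal pair, so the wait for the next alarm cannot deadlock. The new $W$ is smaller and again satisfies (∗). The loop thus ends with two ports of equal name. They belong to $S$, so two distinct $E$-classes are merged, correctly.
* A handshake on $q$ is possible exactly when $m>0$. The log then travels up the waiting command path to $r_{m-1}$, which incorporates it. The concatenation of the $G_j$ is unchanged, and $r_{m-1}$ is live because $r_m$ is.

In each case 1–3 hold when the next round starts.

Between consecutive idle states the controllers perform finitely many instructions, and we have seen that none blocks permanently. The only other reductions are one internal handshake per pop, one forwarding per message, and at most one name handshake per arming of a port. This proves the final assertion. ∎

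**Lemma 4.** Let a run reach $U$ with history $H$, and let $V$ be a finite set of live nodes. Without committing, $U$ can reach a state in which the root is idle and has a complete log containing $V$.

*Proof.* By Lemma 3, we can first run to an idle state. This involves no commit, since commits occur only on leaving idle states. Then let the leaders yield in turn until the root is idle.

While two $E$-classes have the same name, their representatives can produce an alarm. Taking it decreases the number of classes. So we reach an idle root with a complete log.

If $V\not\subseteq K$, take a shortest address outside $K$ that is a prefix of an element of $V$. It is live and its parent is in $K$, so by Lemma 2 it is a task. Pick it, let the new leader yield at its first idle state, and make the log complete again. Since $V$ has finitely many prefixes, repeating this terminates. ∎

**Lemma 5.** If source recursion is guarded, every infinite run contains infinitely many commits.

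*Proof.* Suppose the history is eventually a constant $H$. Then only finitely many nodes are live. Otherwise König's lemma gives an infinite live path. Beyond the finitely many touched nodes, this path crosses no prefix and no third edge of a replication. Every other edge except a call decreases term size. So the path passes through infinitely many calls without a prefix, contradicting guardedness.

Only live nodes get opened, so finitely many openings occur. Each node yields at most once. After the last opening and the last yield, every completed round decreases the number of $E$-classes of one fixed leader. The run therefore leaves idle states only finitely often, contradicting Lemma 3. ∎

**Proof of Theorem A(c).** Relate $Q$ and $U$, symmetrically, if some run from $T(P)$ reaches $U$ with a history $H$ such that $Q\equiv[H]$. This relates $P$ and $T(P)$. Structural congruence preserves reductions and barbs, so Lemma 1 applies to $Q$.

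* Let $U\to U'$. If this is not a commit, then $Q$ is related to $U'$. If it commits $s$, then $s$ is enabled by Lemma 3. So $Q\to Q'\equiv[Hs]$, and $Q'$ is related to $U'$.
* Let $Q\to Q'$. Then $Q'\equiv[Hs]$ for an enabled $s$. Apply Lemma 4 to the nodes of $s$. The resulting state is still related to $Q$. By Lemma 2, $s$ is on its menu, and one $pick$ leads to a state related to $Q'$.
* If $U{\downarrow_\surd}$, then an idle leader has a sound, successful log. Lemmas 2 and 1 give $Q{\downarrow_\surd}$.
* If $Q{\downarrow_\surd}$, apply Lemma 4 to a live $\surd$-node. The resulting state is related to $Q$ and has barb $\surd$.

So the relation is a branching barbed bisimulation.

Now assume guarded recursion. An infinite run from $U$ contains a commit, by Lemma 5, and its first commit is matched by a reduction of $Q$. Conversely, the first reduction of an infinite run from $Q$ is matched by a nonempty run from $U$. So the relation preserves divergence. Finally, an infinite run of $T(P)$ commits infinitely often, and by Lemma 1 this gives an infinite run of $P$. ∎

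**Proof of Corollary 1.** Criteria 1, 2, 4 and 5 follow directly from Theorem A. If $P\Rightarrow P'$, then $T(P)\Rightarrow U$ for some $U$ weakly barbed bisimilar to $P'$, and hence to $T(P')$. If $T(P)\Rightarrow U$, then likewise $P\Rightarrow P'$ for some $P'$ with $U\asymp T(P')$. ∎

**Remark.** We use the notion of success appropriate to unguarded choice, as in [17]. Gorla's original convention is that $T(\surd)=\surd$ and that success means having $\surd$ as a parallel component. For sources with guarded choice, where success is permanent, this convention can also be met.

Put $T(\surd)=\surd$. The argument is unchanged until a leader picks the address of a $\surd$-node. That node is live, so the source state and all its reducts are successful. The target then halts with $\surd$ as a parallel component. Relate all target states from that pick onwards to all successful source states. Conversely, a live non-root $\surd$-node can be picked after applying Lemma 4 to its parent. This gives weak barbed bisimilarity and divergence reflection, hence Corollary 1.

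## 6. Matching

**Proof of Corollary 2.** Apply $T$. Read each CCS input $a$ as $a(z)$ with $z$ unused, and each output $\bar a$ as $\bar aa$.

Replace recursion by replication in the standard way [12, 19], separately for each controller, register, port, link and **fix**. A call becomes a request to a private replicated server, with its parameters passed over a fresh channel. Each $C_{op}$ becomes a match-free π-context with the same holes, and (b) still holds.

No call occurs as a summand. So each call adds finitely many private reductions, which disable nothing and commute with all other reductions. Since target recursion is guarded, there is no infinite sequence of these added reductions. Weak barbed bisimilarity and divergence are therefore unaffected, and the proof of Corollary 1 applies. ∎

This contradicts the main theorem of [17]. That proof relies on a lemma (in its Section 4) that the context translating $|$ can unguard both holes *on its own*. Our context is a counterexample: after opening one hole, it opens the other only once the process in the first has yielded.

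That cooperation is what makes equality tests safe. In $[a{=}b]\surd\mid[b{=}a]\surd$, ports of different matches do synchronise. The leader determines which ports did, and records only true equalities.

## 7. Channel barbs

**Proof of Theorem B(i).** Give each port its unhatted channel $x$ as a further parameter, and add to $\mathit{Off}_j$ the summands
$$show^+_j.(x.0+hide_j.\mathit{Off}_j)+show^-_j.(\bar x.0+hide_j.\mathit{Off}_j).$$
Add commands that perform $\overline{show^\pm_j}$ followed by $\overline{hide_j}$.

For every $L$-live unfired input $v\in K$ and every port $p\sim_L(v,1)$, add the task of executing the $+$ command at $p$. Do the same for outputs with the $-$ command.

These tasks change neither logs nor histories. At most one unhatted action is offered at a time, so these actions never synchronise. Lemmas 3 and 4 and properties (a) and (b) remain valid. It remains to check the new barbs.

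A displayed action on $n(p)$ is unrestricted iff $n(p)\in\mathrm{fn}(P)$. In that case Lemmas 2 and 1 give the same barb in $[H]$.

Conversely, let $[H]$ have a barb on $x$, witnessed by a node $v$ as in Lemma 1. Then $x$ is the name of $(v,1)$ or of a port of a fired node. Call this port $p$. By Lemma 4 we reach a complete log containing $v$, and it also contains all fired nodes. By Lemma 2, $p\sim_L(v,1)$. Picking the corresponding task displays the barb without a commit. ∎

**Proof of Theorem B(ii).** Start again from $T$. Give the node translating a term $Q$ one extra port $p_x$ for each $x\in\mathrm{fn}(Q)$, outside that node's own source binder. Record the number of ports in its kind. Each context now depends only on the operator and the free names of its arguments.

Add to a leader's idle state the summand $x.0$ whenever its own port $p_x$ satisfies $p_x\sim_L(v,1)$ for an $L$-live unfired input $v\in K$. Add $\bar x.0$ likewise for outputs. Each controller still has finitely many states. Only one controller is idle at a time, so the new summands never synchronise. Lemmas 2–5 hold with the same proofs.

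Displayed barbs are correct as in (i). Conversely, the root has a port for every name in $\mathrm{fn}(P)$. By Lemmas 4 and 2 it can display any barb of $[H]$ without a commit. ∎

## 8. Van Glabbeek's conjecture

**Proof of Theorem C.** Theorem 2 of [8] gives a compositional translation $\mathcal T$ into CCS$_\gamma$ that is valid up to strong barbed bisimilarity. It uses one equation per source equation. Its only infinite sum is in the clause
$$\mathcal T(Mx(y).P)=\sum_{i\in\mathbb N}Mxz_i.\bigl(\mathcal T(P)[z_i/y]\bigr).$$
Here $M$ is a sequence of matches, $z_0,z_1,\dots$ enumerates the target's names, $Mxz_i$ is an action, and $[z_i/y]$ is a relabelling.

In aprACP$^\tau_R$, unlike CCS$_\gamma$, the result of a synchronisation can be relabelled and synchronised again. We use this to store the received name in a parallel process.

Add fresh actions $g$, $s_i$, $r_i$, $\alpha^\bullet$, $\langle g,i\rangle$ and $\langle\alpha,i\rangle$, for $i\in\mathbb N$ and old visible actions $\alpha$. Extend the communication function symmetrically by
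$$\gamma(g,s_i)=\langle g,i\rangle,\qquad\gamma(\alpha^\bullet,r_i)=\langle\alpha,i\rangle .$$
Let $h$ relabel $s_i$ to $s_{i+1}$ and $r_i$ to $r_{i+1}$. Add the two equations
$$V=r_0.V,\qquad D=s_0.V+D[h].$$
Obtaining infinite branching from unguarded recursion is a classical device (see [6]). The transitions of $D$ are exactly $D\xrightarrow{s_i}V_i$, where $V_i$ is $V$ under $i$ applications of $[h]$. The only transition of $V_i$ is an $r_i$-loop.

Let $[\bullet]$ relabel each $\alpha$ to $\alpha^\bullet$. Let $O$ be the set of all $g,s_i,r_i,\alpha^\bullet$. Let $f$ map $\langle g,i\rangle$ to $Mxz_i$, and $\langle\alpha,i\rangle$ to the image of $\alpha$ under $[z_i/y]$, which may be τ. Define
$$I[F]=\bigl((g.(F[\bullet])\parallel D)\backslash O\bigr)[f],\qquad J_i[F]=\bigl((F[\bullet]\parallel V_i)\backslash O\bigr)[f].$$

The transitions of $I[F]$ are exactly $I[F]\xrightarrow{Mxz_i}J_i[F]$. If $F$ performs only old actions, then the transitions of $J_i[F]$ are exactly
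$$J_i[F]\xrightarrow{\alpha[z_i/y]}J_i[F']\quad\text{for }F\xrightarrow{\alpha}F',$$
including $\alpha=\tau$. Both contexts again perform only old actions.

These are the rules of the infinite sum and of the relabelling $[z_i/y]$ inside it. By induction on derivations, replacing those operators by $I$ and $J_i$ throughout terms and equations gives a strong bisimulation. So the input clause can be replaced by $I[\mathcal T(P)]$. ∎

## 9. Scope

Known results limit how far Theorem A can be strengthened.

* Branching bisimilarity cannot be replaced by strong bisimilarity [8].
* The translation cannot be made uniform while preserving a reasonable semantics [15].
* For computable translations, target recursion cannot be replaced by replication. Reachability of a barb is decidable in CCS with replication [3], but not in π.

Our translation is sequential, and we make no claim about its efficiency. The equivalence used in Gorla's criteria is barbed bisimilarity, not a congruence for arbitrary CCS contexts.

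Compositionality, name invariance, branching structure and divergence therefore do not together separate π from finitary CCS. A separation must rest on a further requirement, such as preserving distribution or the number of steps.
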